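# The critical regularity for density of Axiom A in Benedicks–Carleson toy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matheus, Moreira and Pujals proved that Axiom A is $C^1$-dense, but not $C^2$-dense, among Benedicks–Carleson toy models. We strengthen both statements and locate the transition. When derivatives are measured with the modulus of continuity $(\log 1/t)^{-\beta}$, Axiom A is dense among smooth models for every $\beta<1$, and the Newhouse phenomenon occurs for every $\beta>1$.

## 1. Introduction

Let $Q=[-1,1]\times[0,1]$. A *model* [BC, MMP] is a map
$$F(x,y)=\big(f(x,y),K_{\operatorname{sgn}x}(y)\big)$$
with the following properties.

- $f:Q\to[-1,1]$ is $C^1$, and $xf_x<0$ for $x\ne0$.
- $K_\pm:[0,1]\to[0,1]$ are $C^1$ and have disjoint images, with $0<|K_\pm'|<1$, $K_+(0)=0$ and $K_-(0)=1$.

On the critical line $\{x=0\}$ the map has two values $F(0^\pm,y)$, and an orbit may follow either. As in [MMP], $F$ is *Axiom A* if its nonwandering set is the closure of the periodic points, and consists of finitely many attracting cycles and a hyperbolic set of saddle type disjoint from the critical line.

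For a concave modulus of continuity $\omega$, put
$$[h]_\omega=\sup_{z\ne z'}\frac{|h(z)-h(z')|}{\omega(|z-z'|)},\qquad \|h\|_{1,\omega}=\|h\|_{C^1}+[Dh]_\omega .$$
Let $\mathcal D^{1,\omega}$ be the space of models for which $f$ and $K_\pm$ have finite norm, with the norm topology. Let $\mathcal D_0^{1,\omega}$ be the closure in it of the $C^\infty$ models. By Lemma 1 below, $\mathcal D^{1,\omega'}\subset\mathcal D_0^{1,\omega}$ whenever $\omega'=o(\omega)$.

### Known results

Matheus, Moreira and Pujals [MMP] proved that Axiom A holds on an open and dense set of $C^1$ models (their Theorem B). They also found, for $r\ge2$, a $C^r$-open set of non-Axiom A models whose generic element has infinitely many sinks (their Theorem A). The density theorem rests on Moreira's theorem [M] that regular Cantor sets have no $C^1$-stable intersections.

For surface diffeomorphisms, the Newhouse phenomenon [N] is known in class $C^{1+\alpha}$ by an argument of Crovisier and Gourmelon [C]. To my knowledge, neither [M] nor the density theorem of [MMP] has been extended to a topology finer than $C^1$.

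### New results

**Theorem 1.** *Suppose that for some $\gamma>2$, some $c>0$ and all small $t$,*
$$\omega(t)\ge c\,\frac{(\log\log 1/t)^{\gamma}}{\log 1/t}.\tag{1}$$
*Then every $C^\infty$ model is a $C^{1,\omega}$-limit of $C^\infty$ models that have the same maps $K_\pm$ and are $C^1$-robustly Axiom A. In particular, Axiom A holds on an open and dense subset of $\mathcal D_0^{1,\omega}$.*

**Theorem 2.** *Suppose that $\int_0^1\omega(t)\,dt/t<\infty$. Then some $C^\infty$ model has an open neighbourhood $\mathcal N$ in $\mathcal D^{1,\omega}$ that contains no Axiom A model. Models with infinitely many sinks are residual in $\mathcal N$ and in $\mathcal N\cap\mathcal D_0^{1,\omega}$.*

**Corollary.** *Let $\omega(t)=(\log1/t)^{-\beta}$ near $0$. Axiom A is dense in $\mathcal D_0^{1,\omega}$ if $0<\beta<1$, and is not dense if $\beta>1$.*

Theorem 1 is the main result. It implies Theorem B of [MMP], since smooth models are $C^1$-dense. Theorem 2 lowers the regularity in Theorem A from $C^2$ to $C^{1+\mathrm{Dini}}$. Together they place the transition at the modulus $1/\log(1/t)$, up to powers of $\log\log(1/t)$. The case $\beta=1$ is left open.

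### The method

In [MMP] the critical values are first made to return to a strip of width $\varepsilon$, and $f$ is then flattened on that strip. This creates a corner, where $f_x$ jumps by about $\varepsilon$. The corner must be smoothed at a scale $s$ that comes from a compactness argument. The $C^{1,\omega}$ cost is $\varepsilon/\omega(s)$, which is uncontrolled. So a quantitative version of [M] would not suffice.

We remove this cost by a smooth conjugacy, which spreads the corner along its backward orbit, one scale at a time. The resulting estimate is independent of $s$ (Section 4). It needs two properties of orbits through the corner, which we obtain by a random choice (Section 3). Section 5 replaces Moreira's theorem by a quantitative construction that is compatible with the conjugacy.

Several ideas are borrowed. The flattening and the use of [PS] come from [MMP], and the accumulation of distortion along an orbit from [M]. Conjugacies supported on towers are the "tidy perturbations" of [BCW]. The use of random perturbations to control recurrence is in the spirit of [KH]. Theorem 2 follows Newhouse's thickness argument.

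## 2. Preliminaries

A *weak model* is defined like a model, but with $xf_x\le0$. Fix constants with $0<\mu\le|K'_\pm|\le\lambda<1$. Along an orbit $z_j=(x_j,y_j)$ write
$$DF^n=\begin{pmatrix}A_n&B_n\\0&D_n\end{pmatrix},\qquad |D_n|\le\lambda^n,\qquad \frac{B_n}{A_n}=\sum_{j<n}\frac{f_y(z_j)D_j}{A_{j+1}}.\tag{2}$$

For a word $w=w_0\dots w_{n-1}$ of signs, put $K_w=K_{w_{n-1}}\circ\dots\circ K_{w_0}$. The intervals $I_w=K_w[0,1]$ are the *cylinders* of level $n$. They define a Cantor set $\mathcal K$, and we put $Q_{\mathcal K}=[-1,1]\times\mathcal K$. When $K_\pm$ are smooth, bounded distortion gives the following standard facts (see [PT]).

- The maximal cylinders of length at most $r\le 1$ have length at least $cr$. We call them the *partition at scale $r$*.
- Each cylinder $I$ has a closed neighbourhood $\hat I$ in $[0,1]$ with $|\hat I|\le2|I|$, and disjoint cylinders have disjoint neighbourhoods. There are smooth cutoffs $\chi_I$, supported in $\hat I$ and equal to $1$ on $I$, with $|D^k\chi_I|\le C|I|^{-k}$ for $k\le3$.
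- $\mathcal K$ is porous: every interval $J$ contains an interval of length $c|J|$ disjoint from $\mathcal K$.
- For some $d<1$, the set $\mathcal K$ contains $u$-dense subsets with at most $Cu^{-d}$ points, for all $u\le 1$.

Concavity of $\omega$ gives
$$|h|\le S,\quad \operatorname{Lip}h\le S/u\quad\Longrightarrow\quad[h]_\omega\le 2S/\omega(u).\tag{3}$$
The norm of a sum of functions with disjoint supports is at most a universal constant times the largest of their norms. We write $e^Y$ for the time-one map of a vector field $Y$. Gronwall's inequality gives $\|e^Y-\mathrm{id}\|_{1,\omega}\le C\|Y\|_{1,\omega}$ on bounded sets of fields.

Call a model *prepared* if it is $C^\infty$, $|f|<1$, and $f=v(y)-\kappa x^2$ near the critical line for some $\kappa>0$.

**Lemma 1.** *If $\omega'=o(\omega)$, every weak model of class $C^{1,\omega'}$ is a $C^{1,\omega}$-limit of prepared models. If $K_\pm$ are smooth, they need not be changed.*

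*Proof.* Take a smooth, odd, nondecreasing $h$ with $h=0$ on $[-1,1]$ and $h(x)=x$ for $|x|\ge2$. The functions $f(\eta h(x/\eta),y)$ tend to $f$ in $C^1$ as $\eta\to0$. They are bounded in $C^{1,\omega'}$, by (3) and $|f_x|\le C\omega'(|x|)$.

Precompose with a slight homothetic contraction of $Q$ about its centre, and mollify. Then multiply by a constant slightly below $1$, and subtract $\kappa x^2$ with $\kappa$ small. If necessary, mollify $K'_\pm$ and integrate. We obtain prepared models that converge in $C^1$ and are bounded in $C^{1,\omega'}$. They therefore converge in $C^{1,\omega}$. ∎

From now on, a *sink* is a periodic orbit in $\{x\neq0\}$ whose horizontal multiplier has modulus less than $1$. Let $\mathcal B(F)$ be the set of points all of whose orbits converge to sinks. If $z\in\mathcal B(F)$, König's lemma shows that all orbits of $z$ enter small trapping neighbourhoods of finitely many sinks within a bounded time. So the condition $z\in\mathcal B(F)$ is open in $(F,z)$, for the $C^1$ topology on weak models.

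A weak model is *tame* if $Q_{\mathcal K}\cap\{f_x=0\}\subset\mathcal B(F)$. Then $W=Q_{\mathcal K}\setminus\mathcal B(F)$ is compact, forward invariant and disjoint from the critical line. A tame model is *hyperbolic* if $|A_n|>2$ on $W$ for some $n$. Both properties are $C^1$-open, since the critical set and $W$ vary upper semicontinuously.

**Lemma 2.** *A hyperbolic model is Axiom A.*

*Proof.* Infinitely many distinct sinks could accumulate only on $W$, and the expansion near $W$ forbids this. The nonwandering set lies in $Q_{\mathcal K}$ and meets $\mathcal B(F)$ only in the sinks.

Let $z\in W$ be nonwandering, and take orbit segments whose two ends tend to $z$. They cannot accumulate on a point of $\mathcal B(F)$, so they lie in arbitrarily small neighbourhoods of $W$. There $F$ is uniformly hyperbolic by (2). The Anosov closing lemma gives saddle periodic orbits approaching $z$, and these lie in $W$. So the nonwandering part of $W$ is the closure of the periodic orbits in $W$. It is a compact invariant hyperbolic set. ∎

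We use the following result [PS, Theorem B]. Consider a compact invariant subset of the nonwandering set of a $C^2$ diffeomorphism of a compact surface. If it has a dominated splitting and all its periodic points are hyperbolic saddles, then it is the union of a hyperbolic set and finitely many periodic simple closed curves.

**Lemma 3.** *Let $F$ be a $C^2$ model whose periodic orbits in $\{x\ne0\}$ are hyperbolic, and let $V\subset Q_{\mathcal K}\setminus\{x=0\}$ be compact. Then $V$ contains finitely many sinks. If it contains none, there are $\eta,c>0$ and $\Lambda>1$ such that*
$$|A_n(z)|\ge c\Lambda^n,\qquad \|DF^n(z)\|\le|A_n(z)|/c\tag{4}$$
*whenever $z,\dots,F^{n-1}z$ lie within $2\eta$ of $V$. In particular, if $F$ is tame, it is hyperbolic.*

*Proof.* For small $\rho>0$, $F$ embeds the two rectangles $\{\pm x\ge\rho\}$ with disjoint images, and reverses orientation on both. By the disc theorem, this restriction extends to a $C^2$ diffeomorphism of the sphere.

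Suppose that $V$ contains no sink. An ergodic measure supported in $V$ has a negative Lyapunov exponent coming from $D_n$. Its other exponent is $\int\log|f_x|$. This is nonnegative, since a measure with two negative exponents is carried by a sink [K]. Taking limits of empirical measures, we get $|A_n|\ge c\lambda^{n/2}$ along all orbit segments in $V$.

By (2), the vectors $(1,0)$ and $(-\lim B_n/A_n,1)$ therefore span a dominated splitting on the support of each ergodic measure in $V$. Since $Q_{\mathcal K}$ contains no simple closed curve, this support is hyperbolic by [PS]. Thus $\int\log|f_x|>0$ for every invariant measure in $V$.

Now take limits of empirical measures of long segments in shrinking neighbourhoods of $V$. This gives the first inequality in (4). The second follows from (2).

For general $V$, apply this to $V\setminus\mathcal B(F)$. Infinitely many sinks in $V$ would accumulate only on that set, contradicting (4). ∎

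## 3. Choosing the corner

An *$\varepsilon$-segment* of length $n$ is an orbit segment $z_0,\dots,z_n$ with $|x_j|\ge\varepsilon/2$ for $j<n$. Given an affine function $a:[0,1]\to[\varepsilon,3\varepsilon]$, put
$$t(x,y)=|x|-a(y),\qquad \mathcal C=Q_{\mathcal K}\cap\{t=0\},\qquad \mathcal S=\mathcal C\cup(\{-1,0,1\}\times\mathcal K).$$

**Proposition 4.** *Arbitrarily $C^3$-close to any prepared model there is a $C^3$ model $F$ with the same $K_\pm$ and the following properties. Near the critical line, $f=v(y)-\kappa(y)x^2$ with $\kappa>0$. All periodic orbits in $\{x\ne0\}$ are hyperbolic. There are $C_0\ge1$ and $\theta\in(0,\frac12]$ such that, for arbitrarily small $\varepsilon$, some function $a$ satisfies:*

**(R)** *No $\varepsilon$-segment of length $n\ge1$ has one end within $\varepsilon^{C_0n}$ of $\mathcal C$ and the other end within $\varepsilon^{C_0n}$ of $\mathcal S$.*

**(G)** *If an $\varepsilon$-segment of length $N\ge(\log\varepsilon)^2$ ends within $\varepsilon^{C_0N}$ of $\mathcal C$, then at least $\theta N$ indices $l\in[1,N]$ satisfy $\|DF^l(z_{N-l})\|\le C_0|A_l(z_{N-l})|$.*

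*Proof.* Let $f_0$ be the first component of the prepared model. For small $\delta>0$ put $f=(1+\zeta(y))f_0+\xi(y)$, where
$$\xi=\delta\sum_w\mu^{4|w|}\xi_w\chi_{I_w},\qquad \zeta=\delta\sum_w\mu^{4|w|}\zeta_w\chi_{I_w}.$$
The variables $\xi_w,\zeta_w$ are independent and uniform in $[-1,1]$. Then $\|f-f_0\|_{C^3}\le C\delta$, $f$ has the stated form, and $|f_x|\ge c|x|$. Let $a(y)=\varepsilon(\alpha+\alpha'y)$, with $(\alpha,\alpha')$ independent of $f$ and uniform in $[1,2]\times[0,1]$.

We show that periodic orbits are almost surely hyperbolic, and that (R) and (G) fail with probability $O(\varepsilon)$. The Borel–Cantelli lemma along $\varepsilon=2^{-k}$ then finishes the proof. Constants below do not depend on $\varepsilon$ or on the random variables, and $\varepsilon$ is small.

*Step 1: periodic orbits.* Let $\pi$ be a primitive word of length $p$, and let $y_\pi$ be the fixed point of $K_\pi$. The heights $y_0=y_\pi,\dots,y_{p-1}$ determined by $\pi$ lie in distinct cylinders of level $p$. Condition on all variables except the two attached to the cylinder of level $p$ containing $y_{p-1}$. Then
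$$\phi:=f(\cdot,y_{p-1})\circ\dots\circ f(\cdot,y_0)=\sigma\phi_0+\tau,\tag{5}$$
where $\phi_0$ is fixed and $(\sigma,\tau)$ is uniform in a square of side $2\delta\mu^{4p}$ near $(1,0)$.

The map $\phi$ is monotone on the interval of points with itinerary $\pi$. So a periodic orbit with itinerary $\pi^\infty$ has $\phi$-period $1$ or $2$.

A nonhyperbolic fixed point $x$ forces $\sigma=\pm1/\phi_0'(x)$ and $\tau=x-\sigma\phi_0(x)$. These parameters form a null set. A $2$-cycle $(x,x')$ determines $(\sigma,\tau)$ as a $C^1$ function of $(x,x')$. Differentiating the equations $\phi(x)=x'$ and $\phi(x')=x$ shows that this function is singular exactly when $\phi'(x)\phi'(x')=1$. This multiplier is positive, so Sard's theorem settles this case too.

*Step 2: a sublevel estimate.* Let $\Phi$ be $C^2$ on a square of side at most $2$, with $\|D^2\Phi\|\le H$ and $0<\varsigma\le1\le H$. Then
$$\operatorname{Leb}\{|\Phi|\le u,\ |\nabla\Phi|\ge\varsigma\}\le CHu/\varsigma^2.\tag{6}$$
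To see this, cut each line parallel to an axis into $O(H/\varsigma)$ intervals on which the corresponding partial derivative varies by at most $\varsigma/4$. If its modulus reaches $\varsigma/2$ on such an interval, then $\{|\Phi|\le u\}$ has length at most $8u/\varsigma$ there. Now apply Fubini's theorem.

Take a word $w$ of length $n$, a point $y\in\mathcal K$, and functions $e,e'\in\{a,-a,-1,0,1\}$, not both among $-1,0,1$. Define the *forced orbit* by
$$(x_0,y_0)=(e(y),y),\qquad x_{j+1}=f(x_j,y_j),\qquad y_{j+1}=K_{w_j}(y_j),$$
and put $\Phi=x_n-e'(y_n)$. Call the forced orbit *admissible* if $w_jx_j\ge\varepsilon/4$ for $j<n$. In that case $|f_x|\ge\varepsilon^2$ at these points. The second derivatives of $\Phi$ in any two of the random variables are bounded by $C^n$.

*Step 3: periodic heights.* Suppose that $y$ is the fixed point of $K_w$ and $e,e'\in\{\pm a\}$. We claim that, for $0<\rho<1$,
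$$\mathbb P(\text{admissible},\ |\Phi|\le\rho)\le\varepsilon^{-Cn}\rho^{1/3}.\tag{7}$$
Write $w=\pi^k$ with $\pi$ primitive, condition as in (5), and put $X_i=\phi^i(x_0)$. For any affine function $\ell$, a variation of $(\sigma,\tau)$ of comparable norm gives $\dot\phi=\ell\circ\phi$. Then
$$\dot\Phi=\sum_{i=1}^k\ell(X_i)\,(\phi^{k-i})'(X_i).$$
The points $X_0,\dots,X_{k-1}$ lie in the interval $J$ of initial values admissible for $\pi$.

If $k=1$ or $\phi|_J$ is increasing, take $\ell=1$. Then $\dot\Phi\ge1$, and (6) bounds the probability of this case by $\varepsilon^{-Cn}\rho$.

Otherwise, extend $\phi|_J$ to a decreasing homeomorphism of $\mathbb R$. Its fixed point $x_*$ lies between $X_0$ and $X_1$. Take $\ell(x)=x-x_*$. The $X_i$ alternate around $x_*$, so all terms of $\dot\Phi$ have the same sign. Hence
$$|\dot\Phi|\ge\varepsilon^{2n}|X_1-X_2|\ge\varepsilon^{4n}|X_0-X_1|.$$
By the case $k=1$, admissibility together with $|X_0-X_1|\le\rho^{1/3}$ has probability at most $\varepsilon^{-Cn}\rho^{1/3}$. Outside this event, (6) applies with $\varsigma=\varepsilon^{Cn}\rho^{1/3}$. This proves (7).

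Fix $\rho=\varepsilon^{C'n}$, with $C'\ge2$ so large that the union of the events (7) over $w,e,e'$ has probability at most $\varepsilon^n$.

*Step 4: proof of (R).* Put $u=\varepsilon^{C_0n}$, and let $y$ range over a $u$-dense subset of $\mathcal K$ with at most $Cu^{-d}$ points. If both $e$ and $e'$ belong to $\{\pm a\}$, keep only the pairs $(y,w)$ with $|y_n-y|\ge\varepsilon^n\rho$. In this case
$$\nabla_{\alpha,\alpha'}\Phi=\varepsilon\big(\pm A_n(1,y)\pm(1,y_n)\big)$$
has norm at least $\varepsilon|y_n-y|/2$. In the other cases exactly one of the two terms is present, so the norm is at least $\varepsilon^{3n}$ on admissible orbits.

By (6), the probability that one of these forced orbits is admissible with $|\Phi|\le\varepsilon^{-n}u$ is at most $\varepsilon^{-Cn}\rho^{-2}u^{1-d}$. For large $C_0$ this is at most $\varepsilon^n$.

Suppose that a segment of length $n$ violates (R). It is $C^nu$-close to a forced orbit starting over a point $y$ of our finite set. That orbit is admissible and has $|\Phi|\le\varepsilon^{-n}u$. So the event just estimated occurs, unless $(y,w)$ was discarded. In that case $y$ is within $C\varepsilon^n\rho$ of the fixed point of $K_w$, and an event of Step 3 occurs. Summing over $n$, we see that (R) fails with probability $O(\varepsilon)$.

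*Step 5: proof of (G).* Define $\nu$ by $e^{-2\nu}=\sqrt\lambda$. Choose $0<\nu_1\le\nu$ with $d(\nu+\nu_1)<\nu$. For a segment as in (G), put $P_l=|A_l(z_{N-l})|$, so that $P_0=1$.

Call $l$ a *record* if $P_le^{2\nu l}$ exceeds all earlier terms of this sequence. At a record, $|D_l|\le P_l$ and
$$|B_l(z_{N-l})|\le C\sum_{l'<l}\lambda^{l-1-l'}P_{l'}\le CP_l.$$
The sequence grows by at most a constant factor at each step. So, for a suitable $\theta$, there are at least $\theta N$ records unless
$$P_l\le e^{\nu_1N-2\nu l}\quad\text{for all }l\le N.\tag{8}$$

Assume (8). Let $n\le N$ be the first index with $P_n\le e^{-\nu N}$. Put $\rho_x=\varepsilon^2/N$ and $\rho_y=\rho_xe^{-(\nu+\nu_1)N}$. At the point $z_{N-n}$, for $1\le k\le n$,
$$|A_k|=P_n/P_{n-k},\qquad|B_k|\le Ce^{\nu_1N}/P_{n-k}.$$
Consider the rectangle in $Q$ centred at $z_{N-n}$ with half-sides $\rho_x$ and $2\rho_y$. We claim that its $k$-th image has width at most
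$$C\rho_xe^{-\nu N}/P_{n-k}\le C\rho_x.$$
This follows by induction on $k$. Indeed, $\log|f_x|$ is $C/\varepsilon$-Lipschitz on the earlier images. So on the rectangle every product of consecutive factors $|f_x|$ changes by a factor at most $\exp(CN\rho_x/\varepsilon)\le2$.

The height $y_{N-n}$ is within $\mu^{-N}\varepsilon^{C_0N}\le\rho_y$ of $\mathcal K$. So the rectangle contains a point $\hat z$ of a fixed grid, namely the product of a $\rho_x$-dense subset of $[-1,1]$ and a $\rho_y$-dense subset of $\mathcal K$. The claim with $k=n$ gives $|t(F^n\hat z)|\le e^{-\nu N}$.

For given $f$, $\hat z$ and $n$, this inequality has probability at most $2e^{-\nu N}/\varepsilon$ in $\alpha$. The grid has at most $C\rho_x^{-1}\rho_y^{-d}$ points. So (G) fails at length $N$ with probability at most
$$(N/\varepsilon)^Ce^{(d(\nu+\nu_1)-\nu)N}.$$
The sum over $N\ge(\log\varepsilon)^2$ is $O(\varepsilon)$. ∎

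## 4. Removing the corner by a conjugacy

Assume (1), and fix $F$, $C_0$ and $\theta$ as in Proposition 4. Fix $\gamma'\in(2,\gamma)$ and an integer $b\ge64/\theta$. Take a small $\varepsilon$ and a function $a$ satisfying (R) and (G). Define $m_0$ by $b^{m_0}\le1/\varepsilon<b^{m_0+1}$. For $m\ge m_0$ put
$$u_m=\exp(-b^m),\qquad N_m=\lfloor b^m/m^{\gamma'}\rfloor.$$
In this section constants do not depend on $\varepsilon$ or on the scales. Since $m_0\asymp\log(1/\varepsilon)$, for any fixed $C$ and small $\varepsilon$ we have, for all $m\ge m_0$,
$$\varepsilon^{-CN_m}\le u_m^{-1/10},\qquad N_m\ge(\log\varepsilon)^2,\qquad N_{m+1}\ge\tfrac b2N_m,\qquad\omega(u_m^2)\ge cm^\gamma b^{-m}.\tag{9}$$

We also use two facts about backward orbits. First, $F$ is injective on $\{|x|\ge\varepsilon/2\}$, with $C/\varepsilon$-Lipschitz inverse. Second, $\operatorname{dist}(y,\mathcal K)\le\mu^{-1}\operatorname{dist}(K_\pm y,\mathcal K)$.

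Put $\mathcal O=\{t\ge0\}$, $\mathcal O_0=Q$ and $\mathcal O_j=\{z:z,\dots,F^{j-1}z\in\mathcal O\}$. The union of the towers up to scale $m$ is
$$\mathcal T_m=\bigcup_{k=m_0}^m\ \bigcup_{j=0}^{N_k}\{z\in\mathcal O_j:\operatorname{dist}(F^jz,\mathcal C)\le u_k\}.$$

**Lemma 5.** *In an $\varepsilon$-segment of length $N$, at most $8N_m+\theta N/4$ indices $i$ satisfy $\operatorname{dist}(z_i,\mathcal T_m)\le u_m^{3/2}$.*

*Proof.* Suppose that $z_i$ is this close to the tower of scale $k$. By (9), either $i>N-N_k$, or $\operatorname{dist}(z_{i+j},\mathcal C)\le2u_k$ for some $0\le j\le N_k$. By (R), visits to the $2u_k$-neighbourhood of $\mathcal C$ are at least $b^k/(2C_0|\log\varepsilon|)$ steps apart. So scale $k$ accounts for at most
$$4N_k+4C_0|\log\varepsilon|\,Nk^{-\gamma'}$$
indices. Sum over $k$, and use $|\log\varepsilon|\,m_0^{1-\gamma'}\to0$ as $\varepsilon\to0$. ∎

Let $q$ be a smooth nondecreasing function with $q>-\varepsilon$, equal to the identity on $[\varepsilon,\infty)$ and constant on $(-\infty,-\varepsilon/2]$. Put
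$$F_q(x,y)=F\big(\operatorname{sgn}(x)\,(a(y)+q(t(x,y))),\,y\big).$$
Since $f$ is even in $x$ near the critical line, $F_q$ is a $C^3$ weak model.

Fix a smooth function $p_0$ with $p_0=-1$ on $(-\infty,-2]$, $p_0'>0$ on $(-2,\infty)$, and $p_0(t)=t$ for $t\ge0$. Given $M\ge m_0$, put
$$s=u_{M+1},\qquad p(t)=s\,p_0(t/s).$$
Thus $F_p$ is the flattened map, with its corner smoothed at scale $s$.

**Proposition 6.** *Let $Y_*$ be a $C^2$ horizontal vector field supported in $\{t>0,\ |x|<1\}\setminus\mathcal T_M$, with $\|Y_*\|_{1,\omega}\le1$. There is a $C^2$ weak model $G=(g,K_\pm)$ such that:*

1. *On $Q_{\mathcal K}$, $G$ is conjugate to $F_p\circ e^{Y_*}$. The conjugacy is a diffeomorphism that preserves each horizontal line and is the identity near the critical line.*
2. *$\|g-f\|_{1,\omega}\le C\|Y_*\|_{1,\omega}+o(1)$ as $\varepsilon\to0$, uniformly in $M$.*

*Proof. Step 1: fields on the towers.* Fix a smooth $\varphi$ supported in $[-\frac1{10},\frac1{10}]$, with $\varphi(t)=t\log b$ near $0$. Let $m_0\le m\le M$. For each pair $U=(\pm,I)$, with $I$ in the partition at scale $u_m/10$, define
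$$\psi_U=\pm\chi_I(y)\,u_m\varphi(t/u_m)$$
on $\{\pm x>0\}$, and $\psi_U=0$ elsewhere. The supports are pairwise disjoint, have diameter at most $u_m$, and meet $\mathcal C$. Moreover $|D^k\psi_U|\le Cu_m^{1-k}$ for $k\le2$.

For $0\le j\le N_m$ put
$$X_{U,j}=\frac{\psi_U\circ F^j}{A_j}\,\partial_x\ \text{ on }\mathcal O_j,\qquad X_{U,j}=0\ \text{ elsewhere}.$$
Consider an $\varepsilon$-segment of length at most $N_m$ that ends in $\operatorname{supp}\psi_U$. By (R) and (9), each of its earlier points is farther than $u_m^{1/10}$ from $\mathcal S$, and has height within $u_m^{9/10}$ of $\mathcal K$. This has three consequences.

- The fields $X_{U,j}$ are $C^2$. For $j\ge1$ they are supported in $\{t>0,\ |x|<1\}$, outside the $u_m$-neighbourhood of $\mathcal C$.
- For fixed $m$, their supports are pairwise disjoint.
- For $j<N_m$, the field $X_{U,j}$ vanishes on $F_p(\{t<0\})\subset F(\{-s\le t\le0\})$.

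It follows that, on all of $Q$,
$$DF_p\cdot X_{U,j+1}=X_{U,j}\circ F_p\qquad(0\le j<N_m).\tag{10}$$
On $\mathcal O$ this is the definition. On $\{t<0\}$ both sides vanish.

*Step 2: weights.* For each $U$ we choose weights $w_{U,j}\ge0$, $1\le j\le N_m$, with sum $1$. If $X_{U,N_m}=0$, put all the weight on $j=N_m$.

Otherwise, write $N=N_m$ and take a segment $z_0,\dots,z_N$ starting in $\operatorname{supp}X_{U,N}$. By the backward Lipschitz bound, $\operatorname{supp}X_{U,j}$ lies within $u_m^{9/10}$ of $z_{N-j}$. Property (G) provides $\theta N$ indices $j$. If $m>m_0$, discard those for which $z_{N-j}$ is within $u_{m-1}^{3/2}$ of $\mathcal T_{m-1}$. By Lemma 5 and the choice of $b$, at least $\theta N/2$ indices remain. Give them equal weights.

For each remaining $j$, the support of $X_{U,j}$ misses $\mathcal T_{m-1}$. On this support $\|DF^j\|\le(C_0+1)|A_j|$, because the derivative of $DF^j/A_j$ is bounded by $\varepsilon^{-CN}$ near $z_{N-j}$. Hence $\|X_{U,j}\|_{C^1}\le C$ and $|D^2X_{U,j}|\le u_m^{-2}$.

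Put
$$X_m=\sum_UX_{U,0},\qquad Y_m=\sum_{U,j}w_{U,j}X_{U,j},\qquad Z_m=\sum_U\sum_{j=0}^{N_m-1}\Big(\sum_{i>j}w_{U,i}\Big)X_{U,j}.$$
All three fields are supported in $\mathcal T_m$, and the support of $Y_m$ misses $\mathcal T_{m-1}$. By (3) and (9),
$$\|Y_m\|_{1,\omega}\le\frac{C}{N_m\,\omega(u_m^2)}\le Cm^{\gamma'-\gamma}.\tag{11}$$

*Step 3: the conjugacy.* By (10), $F_p$ carries the field $Z_m-X_m+Y_m$ to $Z_m$. The fields of scale $m$ commute, so
$$e^{Z_m}F_p\,e^{-Z_m}=F_p\,e^{-X_m}e^{Y_m}.$$
Put $G_{M+1}=F_pe^{Y_*}$ and $G_m=e^{Z_m}G_{m+1}e^{-Z_m}$. We prove by descending induction that
$$G_m=F_p\,e^{-X_M}\cdots e^{-X_m}\,e^{Y_m+\dots+Y_M+Y_*}.\tag{12}$$

Let $h=e^{-X_M}\cdots e^{-X_{m+1}}$. The supports of $Y_{m+1},\dots,Y_M,Y_*$ miss $\mathcal T_m$, so their flows commute with $e^{Z_m}$ and $e^{Y_m}$. The maps $h$ and $e^{X_m}$ are supported in the $u_m$-neighbourhood of $\mathcal C$, where $Z_m-X_m$ and $Y_m$ vanish. Therefore
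$$e^{-X_m}e^{Y_m}\,\big(e^{Z_m}he^{-Z_m}\big)=e^{-X_m}e^{Y_m}\big(e^{X_m}he^{-X_m}\big)=h\,e^{-X_m}e^{Y_m}.$$
This proves (12).

Over $\mathcal K$, the map $e^{-X_m}$ acts on the coordinate $t$ by $k_m(t)=u_mk(t/u_m)$, where $k$ is the time $-1$ map of $\varphi\,\partial_t$. Define
$$q=p\circ k_M\circ\dots\circ k_{m_0},\qquad Y=Y_*+\sum_mY_m,\qquad G=F_q\circ e^Y.$$
Then $G$ is a $C^2$ weak model, and it equals $G_{m_0}$ on $Q_{\mathcal K}$. This proves assertion 1.

*Step 4: the norm.* Put $q_m=k_m\circ\dots\circ k_{m_0}$ and $q_{m_0-1}=\mathrm{id}$. Since $k(t)=t/b$ near $0$, we have $q_{m-1}(t)=b^{m_0-m}t$ for $|t|\le cu_{m-1}$. By monotonicity, this formula holds wherever $|q_{m-1}|\le2u_m$. Hence
$$(q_m-q_{m-1})(t)=(k_m-\mathrm{id})(b^{m_0-m}t).$$
By (3) and (9),
$$|q_m'-q_{m-1}'|\le Cb^{m_0-m},\qquad[q_m'-q'_{m-1}]_\omega\le\frac{Cb^{m_0-m}}{\omega(u_m)}\le C\varepsilon^{-1}m^{-\gamma}.$$
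We have $q=q_M$ for $t\ge0$. For $t\le0$ we have $q(t)=p(b^{m_0-M-1}t)$, whose derivative obeys the same two bounds with $m=M+1$. Summing over $m$ gives
$$|q'|\le C,\qquad[q']_\omega\le C\varepsilon^{-1}m_0^{1-\gamma}.$$

Let $f_q$ be the first component of $F_q$, and put $\Delta=q(t)-t$. Then
$$f_q-f=-\kappa(y)\,\Delta\,(\Delta+2|x|).$$
This vanishes for $|x|\ge4\varepsilon$. On $\{|x|\le5\varepsilon\}$, both $\Delta$ and $|x|$ are $O(\varepsilon)$ and have bounded Lipschitz constants. The product rule and (3), applied on each side of the critical line, give
$$\|f_q-f\|_{1,\omega}\le C\varepsilon/\omega(\varepsilon)+Cm_0^{1-\gamma}=o(1).$$

The summands of $Y$ have disjoint supports, so (11) gives $\|Y\|_{1,\omega}\le\|Y_*\|_{1,\omega}+Cm_0^{\gamma'-\gamma}$. Finally,
$$g-f=(f_q-f)\circ e^Y+(f\circ e^Y-f),$$
and $f$ is $C^3$. This proves assertion 2. ∎

## 5. Trapping the critical values

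We now fix $\varepsilon$ and let $M\to\infty$. Constants in this section may depend on $\varepsilon$, but not on $M$.

**Proposition 7.** *For all large $M$ there is a field $Y_*$ as in Proposition 6 such that $G_*=F_p\circ e^{Y_*}$ is tame. Moreover, $\|Y_*\|_{1,\omega}\to0$ as $M\to\infty$.*

*Proof.* By Lemma 3, $F$ has finitely many sinks in $\mathcal O$. By (R), they lie in $\{t>0\}$. Choose open neighbourhoods $T,T'$ of their union, with $\overline T\subset T'$. Take them so small that $T'\subset\mathcal B(G)$ for every weak model $G$ that is $C^1$-close enough to $F$ on $\mathcal O$.

The compact set $V=(\mathcal O\cap Q_{\mathcal K})\setminus T$ contains no sink. So (4) holds for $V$, with some $\eta\le\varepsilon/4$. Write $V^\eta$ for its closed $\eta$-neighbourhood.

The critical set of $G_*$ will be $\{t\le-2s\}$. The image of its part over $\mathcal K$ is
$$\Gamma=F(Q_{\mathcal K}\cap\{t=-s\}),$$
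which is the graph of a continuous function of $y\in\mathcal K$. We will arrange the following.

$(*)$ *The $G_*$-orbit of every point of $\Gamma$ reaches $T'\cup\{t<-2s\}$ without meeting the critical line, even at the time of arrival.*

This implies tameness. Indeed, by compactness there is a level such that, over each cylinder of that level, $\Gamma$ either goes into $T'$, or returns to $\Gamma$ through $\{t<-2s\}$ with a fixed itinerary. In the second case the cylinder is contracted into a single cylinder of the same level. So an orbit that never reaches $T'$ falls into a cycle of cylinders and converges to a periodic orbit. That orbit avoids the critical line and has horizontal multiplier $0$, so it is a sink.

*Step 1: pieces and boxes.* Put
$$r=u_M^2,\qquad L=\log(1/r),\qquad n=\lfloor L/\log L\rfloor.$$
Then $s\le r^2$, $N_M=o(n)$, and $C^n=r^{-o(1)}$ for every constant $C$.

A *piece* is a set
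$$P=\{(\pm(a(y)-s),y):y\in I\cap\mathcal K\},$$
with a fixed sign and with $I$ in the partition at scale $r$. The sets $F(P)$ cover $\Gamma$. For each piece, choose $z_0\in\mathcal C$ with the same sign and with height in $I$, and put $z_j=F^jz_0$. Let $I_j$ be the image of $I$ along the itinerary of $z_0$.

The piece *survives* if $z_1,\dots,z_n\in V$, and then we put $n_P=n$. Otherwise, $n_P\ge1$ is the first time at which $z_j\notin V$. By (R),
$$\operatorname{dist}(z_j,\mathcal S)>\varepsilon^{C_0n}=r^{o(1)}\qquad(1\le j\le n_P).\tag{13}$$

We use radii $R_i=C_i^nr$, where $C_1\ll C_2\ll C_3$ are large constants chosen in this order. Define boxes
$$\Box_{P,j}=[x_j-R_2,x_j+R_2]\times\hat I_j\qquad(1\le j\le n_P).$$
Then $F^j(P)\subset\Box_{P,j}$. By the backward Lipschitz bound, every $\varepsilon$-segment $z'_0,\dots,z'_k$ with $k\ge j$ satisfies
$$z'_k\in\Box_{P,j}\quad\Longrightarrow\quad\operatorname{dist}(z'_{k-j},\mathcal C)\le R_3.\tag{14}$$

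The boxes are pairwise disjoint. For equal $j$, different pieces have disjoint cylinders $I_j$. If two boxes with indices $j<j'$ met, pulling back their reference points $j$ times would give a segment of length $j'-j$ from $\mathcal C$ to its $R_3$-neighbourhood. This contradicts (R).

The field $Y_*$ will be supported in the boxes of surviving pieces with $j\le n/2$. So a nonsurviving piece is unaffected until time $n_P$. At that time $z_{n_P}$ lies in $T$ or in $\{t<0\}$, and (13) gives $(*)$ on $F(P)$.

From now on $P$ survives. Put $\ell=L^3|I_n|$, so that $C^{-n}r\le\ell\le C^nr$. For $y\in I$, let $\Xi_y=[x_0-R_1,x_0+R_1]\times\{y\}$.

Let $\Pi$ be the $x$-projection of $F^n(P)$, and let $\Pi'$ be the $10\ell$-neighbourhood of its convex hull. Then $\Pi'$ lies within $C^nr$ of $x_n$. We choose $C_1$ and $C_2$ so that:

- the $x$-projection of $F^n\Xi_y$ contains $\Pi'$;
- $F^j\Xi_y\subset\Box_{P,j}$ for $1\le j\le n$;
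- the $F^{n-j}$-image of each horizontal fibre of $\Box_{P,j}$ projects over $\Pi'$.

*Step 2: escape points.* We claim that every interval of length $\ell$ in $\Pi'$ contains a number $\beta$ with the following property.

> Every point of $Q_{\mathcal K}$ within $\ell/L^2$ of $(\beta,y_n)$ has an $F$-orbit that leaves $V$. Up to and including its exit time, that orbit stays farther than $R_3$ from $\mathcal S$.

Let $J_0$ be the given interval, placed at height $y_n$, and put $J_i=F^iJ_0$. Let $k$ be the first index with $J_k\not\subset V^\eta$. By (4), $k\le CL$ and $\sum_{i\le k}|J_i|\le C$. So the maps $F^i|_{J_0}$, $i\le k$, have bounded distortion. In particular, a fixed positive proportion of $J_0$ is sent by $F^k$ outside $V^{\eta/2}$.

Each horizontal line contains at most five points of $\mathcal S$. For each $i\le k$, remove the points of $J_0$ whose $i$-th image is within $|J_i|L^{-3/2}$ of one of the five points on its line. This removes a proportion $O(L^{-1/2})$ of $J_0$. So we can choose a remaining point $z=(\beta,y_n)$ with $F^kz\notin V^{\eta/2}$.

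For $i\le k$, the $i$-th image of the ball of radius $\ell/L^2$ about $z$ lies within $C|J_i|/L^2$ of $F^iz$. This follows by induction from (4), because the earlier images lie in $V^{2\eta}$ and their diameters have sum $O(L^{-2})$. In particular, the $k$-th image misses $V$.

It remains to check the distance to $\mathcal S$. If $|J_i|\ge L^2R_3$, the choice of $z$ puts the $i$-th image of the ball farther than $R_3$ from $\mathcal S$.

If $|J_i|<L^2R_3$, then $i=O(n)$ by (4). The point $F^iz$ ends an $\varepsilon$-segment of length $n+i=o(L)$ that starts in $\Xi_{y_0}$, within $R_1$ of $\mathcal C$. By (R), $\operatorname{dist}(F^iz,\mathcal S)\ge r^{o(1)}$. The image of the ball lies within $CR_3=r^{1-o(1)}$ of $F^iz$. This proves the claim.

*Step 3: compression.* By Taylor's formula, $\Pi$ lies within $C^nr^2=o(\ell)$ of an affine image of $I\cap\mathcal K$. Such an image is porous with the same constant as $\mathcal K$, whatever the slope. So every interval of length $\ell$ contains a point at distance at least $c\ell$ from $\Pi$.

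We can therefore choose points $\alpha_0<\beta_1<\alpha_1<\dots<\beta_h<\alpha_h$ in the interior of $\Pi'$ such that:

- consecutive distances lie in $[\ell,3\ell]$, and $\Pi\subset(\alpha_0,\alpha_h)$;
- each $\alpha_i$ is at distance at least $c\ell$ from $\Pi$;
- each $\beta_i$ has the property of Step 2.

Using cutoffs, take a smooth function $\phi$ supported in $[\alpha_0,\alpha_h]$ with
$$\phi(x)=\beta_i-x\ \text{ on }[\alpha_{i-1}+c\ell,\alpha_i-c\ell],\qquad|D^k\phi|\le C\ell^{1-k}\quad(k\le2).$$
Its flow at time $3\log L$ sends each point of $\Pi$ to within $3\ell/L^3$ of some $\beta_i$.

For $j\le n/2$, define on $\Box_{P,j}$ the field
$$X_{P,j}=\chi_{I_j}(y)\,\frac{\phi(\operatorname{pr}_xF^{n-j})}{A_{n-j}}\,\partial_x ,$$
and extend it by zero. By (4), $DF^{n-j}/A_{n-j}$ and $1/A_{n-j}$ are bounded on the box. Also $\ell\le L^3\lambda^{n/2}|I_j|\le|I_j|$. Hence
$$\|X_{P,j}\|_{C^1}\le C,\qquad|D^2X_{P,j}|\le C^n/\ell\le r^{-2}.$$

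The boxes have diameter $u_M^{2-o(1)}$. By Lemma 5, at least $n/4$ of the boxes $\Box_{P,j}$ with $j\le n/2$ miss $\mathcal T_M$. Divide the total time $3\log L$ equally among these indices. Let $Y_*$ be the sum, over all surviving pieces, of the corresponding multiples of the $X_{P,j}$. By (13) it has the required support. By (3) and (1),
$$\|Y_*\|_{1,\omega}\le\frac{C\log L}{n\,\omega(r^2)}\le C(\log L)^{2-\gamma}\longrightarrow0.$$

*Step 4: verification of $(*)$.* Take a point of $P$ at height $y$, and follow the $G_*$-orbit of its $F$-image. On the horizontal line through $F^j\Xi_y$, the field $X_{P,j}$ is the pull-back of $\phi\,\partial_x$, and it is supported in $F^j\Xi_y$. So for $1\le j\le n$ the orbit stays in $F^j\Xi_y\subset\Box_{P,j}$, and it meets only the fields of its own piece.

At time $n$ it reaches a point $z'\in F^n\Xi_y$. This point is obtained from the unperturbed position by the flow of $\phi\,\partial_x$ for time $3\log L$. Since $|I_n|=\ell/L^3$, it is within $\ell/L^2$ of some $(\beta_i,y_n)$.

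Consider the $F$-orbit that starts in $\Xi_y$, passes through $z'$ at time $n$, and ends when the orbit of $z'$ first leaves $V$. At all positive times it is farther than $R_3$ from $\mathcal S$. This follows from (13) up to time $n$, and from Step 2 afterwards. By (14), it misses $\operatorname{supp}Y_*$ from time $n$ on. So from that time on it is also the $G_*$-orbit of $z'$.

It ends either in $T$, or in $\{t<0\}$ at distance more than $R_3>2s$ from $\mathcal S$. This proves $(*)$. ∎

## 6. Proof of Theorem 1

Start with a $C^\infty$ model. By Lemma 1 and Proposition 4, an arbitrarily small $C^{1,\omega}$ perturbation gives a model $F$ as in Section 4. Choose $\varepsilon$ so that the term $o(1)$ in Proposition 6 is small. Then choose $M$ so that the field $Y_*$ of Proposition 7 is small.

Proposition 6 gives a $C^2$ weak model $G$ that is $C^{1,\omega}$-close to $F$. Its conjugacy with $G_*$ preserves critical points, sinks and basins in $Q_{\mathcal K}$, so $G$ is tame.

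Apply Lemma 1, with $\omega'(t)=t$, and then Proposition 4. Since tameness is open, we obtain a nearby tame $C^3$ model whose periodic orbits in $\{x\ne0\}$ are hyperbolic. By Lemma 3 this model is hyperbolic. A last application of Lemma 1 gives a nearby hyperbolic $C^\infty$ model.

No step has changed $K_\pm$. Hyperbolicity is $C^1$-open, and it implies Axiom A by Lemma 2. ∎

## 7. Proof of Theorem 2

We recall the gap lemma [N, PT]. A *bridge* of a bounded gap of a Cantor set runs from an endpoint of that gap to the nearest gap on that side that is at least as long. The *thickness* is the infimum of the ratios of bridge length to gap length. Two Cantor sets intersect if the product of their thicknesses exceeds $1$ and neither lies in a bounded or unbounded gap of the other.

*The initial model.* Let $K_+(y)=y/3$ and $K_-(y)=1-y/3$. Choose a smooth model $F_0$ with
$$f_0(x,y)=1-2|x|\ \text{ for }|x|\ge2^{-8},\qquad f_0(0,y)=1-2^{-9}\big(y+\tfrac12\big).$$
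The abscissa of $F_0^{10}(0^+,y)$ is $y-\frac12$.

For $2\le n\le6$, the $n$-th iterate of $1-2|x|$ maps each interval $\pm2^{-n}[\frac23,\frac43]$ affinely onto $[-\frac13,\frac13]$. The itinerary is $\pm,+$, followed by $n-2$ minus signs. Before their return, these orbits stay in $\{|x|\ge1/96\}$. The ten intervals tile $[-\frac13,\frac13]$, except for a central gap of relative length $1/32$.

Let $F$ be $\delta$-close to $F_0$ in $\mathcal D^{1,\omega}$, with $\delta$ small. The stable curves with itineraries $+^\infty$ and $-+^\infty$ are $C^1$-close to the lines $x=\pm\frac13$, and bound a strip $\Sigma$. The ten intervals continue to ten substrips, whose horizontal fibres return onto fibres of $\Sigma$. Neighbouring substrips still share their boundary curves, because these curves are determined by their itineraries.

*Two thick Cantor sets.* Let $\mathcal K^s$ be the set of $y$ for which $F^{10}(0^+,y)$ stays in the ten substrips under all returns. The curve $y\mapsto F^{10}(0^+,y)=(\bar x(y),\bar y(y))$ is tangent to the cone $|dy|\le|dx|$. Along the orbits considered, this cone is invariant, and $dx$ is expanded by at least $3/2$ at each step.

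A finite sequence of returns, of total time $N$, defines an interval of parameters $y$ whose image crosses $\Sigma$. On this interval the derivative of the final abscissa is
$$A_N\,(\bar x'+\bar y'B_N/A_N)=A_N\,(1+O(\delta)),$$
by (2). The oscillation of $\log|A_N|$ on the interval is at most
$$C\delta\sum_{j\ge0}\omega\big(C(2/3)^j\big),$$
which is $O(\delta)$ by the Dini condition.

So each such interval is divided in the proportions of the initial model, up to $O(\delta)$. Its central gap is its longest gap, and each side is $31/2+O(\delta)$ times as long as that gap. Thus $\mathcal K^s$ has thickness at least $15$. Its convex hull is close to $[\frac16,\frac56]$.

Let $\mathcal K^u\subset\mathcal K$ be the attractor of the two maps $K_+\circ K_\pm$. These are the base maps of the two returns with $n=2$. For $F_0$, this set has convex hull $[0,\frac13]$ and thickness $1/7$. By the same distortion estimate, for $F$ it has a nearby hull and thickness at least $1/8$.

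The two hulls are linked, and $15/8>1$. The gap lemma gives a point $y_*\in\mathcal K^s\cap\mathcal K^u$.

*Failure of Axiom A.* Every half-neighbourhood of $z_*=(0^+,y_*)$ contains a vertical arc with an iterate that crosses $\Sigma$. Follow this iterate by $j$ returns with $n=2$, chosen according to the address of $y_*$ in $\mathcal K^u$. We obtain arcs that cross $\Sigma$ at heights tending to $y_*$ as $j\to\infty$. So $z_*$ is nonwandering. It lies on the critical line and never returns to it, so it is not periodic. Hence $F$ is not Axiom A. Let $\mathcal N$ be the open $\delta$-neighbourhood of $F_0$.

*Sinks.* Let $F\in\mathcal N$. Take a smooth function $\chi(x)$ equal to $1$ on $\{|x|\le2^{-8}\}$ and supported in $\{|x|\le2^{-7}\}$. For small $\tau$, the function $f+\tau\chi$ defines a model $F_\tau\in\mathcal N$, which lies in $\mathcal D_0^{1,\omega}$ if $F$ does. The ten returns do not depend on $\tau$. For small $x\ge0$, the $\tau$-derivative of the abscissa of $F_\tau^{10}(x,y)$ is bounded away from $0$.

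Form a word by concatenating:

1. the first ten signs of the orbit of $z_*$;
2. the first $j$ returns of $F^{10}z_*$;
3. the $j$ returns with $n=2$ used above.

Let $y_j$ be the fixed point of the base map of this word. Then $y_j\to y_*$. Let $\zeta_j(x)$ be the preimage of $(x,y_j)$ under the $2j$ returns. It has the same height as $F^{10}(0^+,y_j)$, and $\zeta_j(0)\to F^{10}z_*$.

By the intermediate value theorem, for large $j$ and small $x>0$ there is a small $\tau$ with $F_\tau^{10}(x,y_j)=\zeta_j(x)$. Then $(x,y_j)$ is periodic. Its least period is at least $j$, since the cycle comes near the critical line only once. For fixed $j$, its horizontal multiplier tends to $0$ as $x\to0$. So it is a sink for small $x$.

Thus, for every $j$, the models with a sink of period at least $j$ form an open and dense subset of $\mathcal N$, and likewise of $\mathcal N\cap\mathcal D_0^{1,\omega}$. Intersecting over $j$ completes the proof. ∎
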